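\documentclass[11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\title{A direct proof of the two-ruling obstruction to Lagrangian concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

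\begin{document}

\begin{abstract}
Cornwell, Ng, and Sivek proved that a Legendrian knot with at least two normal
rulings admits no Lagrangian concordance to the standard unknot. We give a
short proof that uses no satellites. The complexes associated to two distinct
rulings are related by a triangular chain map with exactly one nonzero
diagonal entry. This map produces a two-dimensional representation of the
Chekanov--Eliashberg algebra with nontrivial monodromy, which a concordance to
the unknot forbids.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Unlike its smooth counterpart, Lagrangian concordance has a preferred
direction. The relation was introduced by Chantraine
\cite{chantraine-concordance}, who later found a concordance starting at the
unknot that cannot be reversed \cite{chantraine-symmetric}. Obstructions have
since come from normal rulings, Floer theory, and sheaves; see for instance
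\cite{cllmpt,cdgg,cns,li,pan}.

We work with Legendrian knots in $\R^3$ with the contact form
$\alpha=dz-y\,dx$, and write $U$ for the Legendrian unknot with $\tb=-1$.

\begin{definition}
A \emph{Lagrangian concordance} from $\Lambda_-$ to $\Lambda_+$ is an embedded
Lagrangian cylinder in $(\R_s\times\R^3,d(e^s\alpha))$ which, for some $T>0$,
is compact over $[-T,T]$ and coincides with $\R\times\Lambda_\pm$ where
$\pm s\geq T$. We write $\Lambda_-\prec\Lambda_+$ when one exists.
\end{definition}

The purpose of this note is to simplify the proof of the following theorem of
Cornwell, Ng, and Sivek \cite[Theorem~1.2]{cns}. No grading or orientability
condition is placed on the rulings.

\begin{theorem}[see Section~\ref{ssec:representation}]
\label{thm:main}
A Legendrian knot $\Lambda$ with two or more normal rulings satisfies
$\Lambda\not\prec U$.
\end{theorem}

The original proof passes to the satellite $S(\Lambda,\Delta_2)$ whose pattern
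is a half twist on two strands. It shows that satellites preserve concordance,
builds a ruling of $S(\Lambda,\Delta_2)$ by checking three configurations in
the front, and converts this ruling into an augmentation by a theorem of Fuchs
\cite{fuchs}. The cobordism map of Ekholm, Honda, and K\'alm\'an \cite{ehk}
then yields an augmentation of $S(U,\Delta_2)$, which is impossible because
that knot is a stabilization.

Of these steps we keep only the cobordism map, and we apply it to the given
concordance. Let $\cA_\Lambda$ be the Chekanov--Eliashberg differential graded
algebra (DGA) over $\F=\Z/2\Z$, with a noncommuting generator $t$ for the base
point. If $\Lambda\prec U$, then $1+t$ is a boundary in $\cA_\Lambda$, because
it is one in $\cA_U$. It is therefore enough to prove the following.

\begin{theorem}[see Theorem~\ref{thm:representation}]
If $\Lambda$ has two distinct normal rulings, then for a suitable front and
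base point, $\cA_\Lambda$ has a two-dimensional representation over $\F$ with
$t\mapsto\sm1101$.
\end{theorem}

\noindent
The idea is to cut and reglue. On each vertical line in the front, a ruling
pairs up the strands and so defines a chain complex. Choose a line on which two
rulings $\rho$ and $\sigma$ differ, and let $i$ be the highest strand with
$\rho(i)\neq\sigma(i)$, say $\rho(i)<\sigma(i)$. Then the sum of two matrix
units
\[
f=E_{i,i}+E_{\rho(i),\sigma(i)}
\]
is a triangular chain map between the two complexes, with a single nonzero
diagonal entry. Take the direct sum of the two families of complexes, cut it
along the line, and reglue it by $\sm1f01$. The one diagonal entry of $f$
becomes the monodromy $\sm1101$.

This chain map replaces all of the work with satellites. What remains is an
induction along the front of the kind that already proves Fuchs's theorem, and
we give it in full. Thus no correspondence between rulings and augmentations
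or representations is assumed. Besides \cite{ehk}, we quote only the
description of the DGA in a front and basic facts about Legendrian isotopy.

Several of the ideas involved are due to others. That a representation with
$t\not\mapsto1$ obstructs $\Lambda\prec U$ was observed in
\cite[Remark~2.6]{cns} and applied there to a knot of type
$\overline{9_{46}}$. For a general knot with two rulings, the existence of such
a representation can be deduced from the satellite ruling of \cite{cns} and the
correspondence of Ng and Rutherford \cite{ng-rutherford}; our contribution is
to construct one directly. The complexes attached to a ruling are Barannikov's
normal forms \cite{barannikov,chekanov-pushkar}. The matrices of
Section~\ref{ssec:plat} appear in various forms in
\cite{henry-rutherford,kalman,sivek}, and our treatment of crossings is a
matrix version of the handleslide arguments for Morse complex sequences due to
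Henry \cite{henry} and Henry--Rutherford \cite{henry-rutherford}. Finally, the
case of two $\Z$-graded rulings also follows from Pan's inequality for ruling
polynomials \cite{pan}, which rests on the Floer theory of \cite{cdgg}.

Section~\ref{sec:dga} reviews the DGA, and Section~\ref{sec:rulings} contains
the proof.

\section{Contact Homology and Concordance}
\label{sec:dga}

\subsection{Review of the cobordism map}

Let $\Lambda$ be an oriented Legendrian knot with generic Lagrangian projection
and a base point. We use the fully noncommutative form of the DGA
\cite{chekanov}, \cite[Section~3.1]{etnyre-ng}, reduced mod $2$ and with its
grading ignored. Thus $\cA_\Lambda$ is the unital $\F$-algebra generated by the
Reeb chords and by $t^{\pm1}$, subject only to $tt^{-1}=t^{-1}t=1$, and
$\partial t=0$. An \emph{$m$-dimensional representation} is a unital algebra
map $\eps\colon\cA_\Lambda\to\Mat_m(\F)$ with $\eps\circ\partial=0$. By the
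Leibniz rule, this equation need only be checked on Reeb chords.

\begin{proposition}[{\cite[Section~3]{ehk}}]
\label{prop:ehk}
A Lagrangian concordance $L$ from $\Lambda_-$ to $\Lambda_+$, with its ends
compatibly oriented, induces a unital algebra map
$\Phi\colon\cA_{\Lambda_+}\to\cA_{\Lambda_-}$ such that
$\Phi\circ\partial=\partial\circ\Phi$ and $\Phi(t)=t$.
\end{proposition}

\begin{remark}[Coefficients]
It matters that $t$ does not commute with the Reeb chords. This is the setting
of \cite[Sections~3.1--3.2]{ehk}, where a holomorphic disk is recorded by a word
$\tau_0b_1\tau_1\cdots b_m\tau_m$ in its negative punctures $b_j$ and the
classes $\tau_j\in H_1(L)$ of its boundary arcs. For a concordance,
$H_1(\Lambda_-)\cong H_1(L)\cong H_1(\Lambda_+)$ is generated by $t$, and
choosing capping paths that miss the base points gives the statement above.
\end{remark}

\begin{corollary}
\label{cor:monodromy}
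If $\Lambda\prec U$, then every representation $\eps$ of $\cA_\Lambda$ has
$\eps(t)=1$.
\end{corollary}

\begin{proof}
The unknot has a single Reeb chord $a$, with $\partial a=1+t^{\pm1}$. Hence
$0=\eps(\partial\Phi(a))=\eps(\Phi(\partial a))=1+\eps(t)^{\pm1}$.
\end{proof}

\subsection{The differential of a plat}
\label{ssec:plat}

Legendrian isotopy preserves both the relation $\prec$
\cite{chantraine-concordance} and the number of normal rulings
\cite{chekanov-pushkar}. We may therefore assume, as in \cite{sabloff}, that
the front of $\Lambda$ is a \emph{plat}: its $n$ left cusps share one
$x$-coordinate, its $n$ right cusps share another, and the crossings and base
point lie in between, at distinct $x$-coordinates. On each generic vertical
line we number the strands $1,\dots,2n$ from top to bottom. We write $E_{p,q}$
for the $2n\times2n$ matrix units and $S_k$ for the permutation matrix
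exchanging $k$ and $k+1$.

By Ng's resolution construction \cite[Sections~2.1--2.3]{ng}, we may take the
Reeb chords to be the crossings and the right cusps $b_1,\dots,b_n$, with the
following differential. Fix a generic vertical line. A \emph{half-disk} is a
region bounded by the line and by two paths in the front that leave a common
left cusp, run rightward to the line without meeting again, and turn only at
crossings where the region covers exactly one quadrant. Its word lists its
corners, and a factor $t^{\pm1}$ if it passes the base point, in
counterclockwise order starting from the line. Let $A$ be the strictly upper
triangular matrix in which $A_{p,q}$ is the sum of the words of the half-disks
whose paths end on strands $p<q$. Then
\begin{equation}
\label{eq:differential}
\partial c=A_{k,k+1},\qquad \partial b_j=1+A_{2j-1,2j},
\end{equation}
where $c$ is a crossing of strands $k$ and $k+1$, and $A$ is taken just to the
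left of $c$ or $b_j$.

Next to the left cusps we have $A=\sum_jE_{2j-1,2j}$. Now move the line to the
right past one crossing or the base point, and use a prime for the data on the
new line. At a crossing $c$, the half-disks ending on strands $k,k+1$ close up.
Every other half-disk continues along its strands. It has a second
continuation, with a corner at $c$, exactly when its upper path is on strand
$k+1$ or its lower path is on strand $k$; this multiplies its word by $c$ on
the left or right, respectively. In matrix form,
\begin{equation}
\label{eq:crossing}
A'=M^{-1}\bigl(A-(\partial c)E_{k,k+1}\bigr)M,\qquad M=(1+cE_{k,k+1})S_k.
\end{equation}
Similarly, at a base point on strand $i$,
\begin{equation}
\label{eq:basepoint}
A'=M^{-1}AM,\qquad M=\operatorname{diag}(1,\dots,t^{\pm1},\dots,1),
\end{equation}
with $t^{\pm1}$ in position $i$ and the sign given by the orientation of the
strand.

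\section{Representations from Pairs of Rulings}
\label{sec:rulings}

\subsection{Rulings and chain maps}

A \emph{normal ruling} of a plat assigns to each generic vertical line a
fixed-point-free involution $\rho$ of $\{1,\dots,2n\}$, which changes only at
crossings and equals $(1\;2)(3\;4)\cdots$ next to the left and right cusps. At
a crossing of strands $k$ and $k+1$ one requires $\rho(k)\neq k+1$ and one of
the following:
\begin{itemize}
\item $\rho'$ is the conjugate of $\rho$ by the transposition of $k$ and $k+1$;
\item $\rho'=\rho$, and the intervals with endpoints $\{k,\rho(k)\}$ and
$\{k+1,\rho(k+1)\}$ are disjoint or nested. The crossing is then a
\emph{switch}.
\end{itemize}

To an involution $\rho$ we associate the strictly upper triangular matrix
\[
d_\rho=\sum_{p<\rho(p)}E_{p,\rho(p)}\in\Mat_{2n}(\F).
\]
If $\sigma$ is a second involution, and $\rho(p)-p$ and $\sigma(q)-q$ have the
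same sign, then
\begin{equation}
\label{eq:chainmap}
d_\rho\,(E_{p,q}+E_{\rho(p),\sigma(q)})=(E_{p,q}+E_{\rho(p),\sigma(q)})\,d_\sigma .
\end{equation}
Indeed, both sides equal $E_{p,\sigma(q)}$ if the sign is positive, and
$E_{\rho(p),q}$ if it is negative. The next lemma is the only place where we
need two rulings.

\begin{lemma}
\label{lem:key}
If $\rho$ and $\sigma$ are distinct fixed-point-free involutions, then after
possibly exchanging them there is an upper triangular $f\in\Mat_{2n}(\F)$ with
$d_\rho f=fd_\sigma$ and with exactly one nonzero diagonal entry.
\end{lemma}

\begin{proof}
The set where $\rho$ and $\sigma$ disagree is preserved by both, so its least
element $i$ is smaller than both $\rho(i)$ and $\sigma(i)$. Label the
involutions so that $\rho(i)<\sigma(i)$, and apply \eqref{eq:chainmap} to
$f=E_{i,i}+E_{\rho(i),\sigma(i)}$.
\end{proof}

The same identity gives the standard way to carry a single ruling past a
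crossing (compare \cite{henry-rutherford}). A matrix over a ring is
\emph{unitriangular} if it is upper triangular with all diagonal entries equal
to $1$.

\begin{lemma}
\label{lem:crossing}
For a normal ruling $\rho$ and a crossing of strands $k$ and $k+1$, there are
unitriangular $v,w\in\Mat_{2n}(\F)$ such that $g=vS_kw$ satisfies
$d_\rho g=gd_{\rho'}$.
\end{lemma}

\begin{proof}
If the crossing is not a switch, take $g=S_k$. For a switch, note that over
$\F$,
\[
1+E_{k+1,k}=(1+E_{k,k+1})S_k(1+E_{k,k+1}).
\]
If the intervals are disjoint, then row $k$ and column $k+1$ of $d_\rho$
vanish, so $g=1+E_{k+1,k}$ commutes with $d_\rho$. If they are nested, then
$\rho(k+1)<\rho(k)$, and
\[
g=(1+E_{k+1,k})(1+E_{\rho(k+1),\rho(k)})=1+E_{k+1,k}+E_{\rho(k+1),\rho(k)}
\]
commutes with $d_\rho$ by \eqref{eq:chainmap}.
\end{proof}

\subsection{The representation}
\label{ssec:representation}

Let $R=\Mat_2(\F)$. We regard a $2\times2$ block matrix with blocks in
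$\Mat_{2n}(\F)$ as an element of $\Mat_{2n}(R)$, whose $(p,q)$ entry consists of
the $(p,q)$ entries of the four blocks. This identification is a ring
isomorphism. Entries and triangularity below always refer to $\Mat_{2n}(R)$.

\begin{theorem}
\label{thm:representation}
If a plat has two distinct normal rulings $\rho$ and $\sigma$, then for a
suitable base point its DGA has a representation $\eps\colon\cA_\Lambda\to R$
with $\eps(t)=\sm1101$.
\end{theorem}

\begin{proof}
Choose a vertical line on which $\rho\neq\sigma$, and take $f$ from
Lemma~\ref{lem:key}. Put the base point on this line, on the strand $i$ with
$f_{i,i}=1$. Set $\eps(t)=\eps(t^{-1})=\sm1101$ and $\eps(b_j)=0$. We define
$\eps$ on the crossings from left to right so that on each generic vertical
line
\begin{equation}
\label{eq:induction}
\eps(A)=uDu^{-1}\quad\text{for some unitriangular $u$, where }
D=\begin{pmatrix}d_\rho&0\\0&d_\sigma\end{pmatrix}.
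\end{equation}
This makes sense because $A$ involves only $t^{\pm1}$ and the crossings to the
left of the line. Next to the left cusps it holds with $u=1$.

Conjugating a strictly upper triangular matrix by a unitriangular one does not
change its entries just above the diagonal, so \eqref{eq:induction} gives
$\eps(A_{k,k+1})=D_{k,k+1}$. Neither ruling pairs the two strands of a
crossing, and both pair the two strands of a right cusp. By
\eqref{eq:differential}, it follows that $\eps\circ\partial$ vanishes on a
crossing or right cusp as soon as \eqref{eq:induction} holds just to its left.
It thus remains only to propagate \eqref{eq:induction}.

Suppose that \eqref{eq:induction} holds just to the left of a crossing or of
the base point. By \eqref{eq:crossing}, \eqref{eq:basepoint}, and the previous
paragraph, $\eps(A')=\eps(M)^{-1}\eps(A)\eps(M)$, whatever value we give to the
crossing. It suffices to find $g$ such that $Dg=gD'$ and $u'=\eps(M)^{-1}ug$ is
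unitriangular, since then $\eps(A')=u'D'(u')^{-1}$.

\emph{At the base point}, $D'=D$ and we take $g=\sm1f01$. This commutes with
$D$ because $d_\rho f=fd_\sigma$. It is upper triangular with the same diagonal
as $\eps(M)$, so $u'$ is unitriangular.

\emph{At a crossing $c$} of strands $k$ and $k+1$, take $g=vS_kw$ to be the
block sum of the matrices given by Lemma~\ref{lem:crossing} for $\rho$ and
$\sigma$, and set $\eps(c)=(uv)_{k,k+1}$. Then
$h=(1+\eps(c)E_{k,k+1})^{-1}uv$ is unitriangular with $h_{k,k+1}=0$. Hence
$S_khS_k$ is unitriangular, and so is $u'=S_khS_kw$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Lambda$ in plat position. Theorem~\ref{thm:representation} gives a
representation with $\eps(t)\neq1$, so $\Lambda\not\prec U$ by
Corollary~\ref{cor:monodromy}.
\end{proof}

\begin{example}
To see the construction at work, consider the trefoil plat with $n=2$ and
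three crossings $c_1,c_2,c_3$ of the middle strands. Let $\rho$ switch only at
$c_1$, and $\sigma$ only at $c_3$. Just after $c_1$ we have
$\rho=(1\;2)(3\;4)$ and $\sigma=(1\;3)(2\;4)$, so $f=E_{1,1}+E_{2,3}$ and the
base point lies on the top strand. The nonzero differentials are
\[
\partial b_1=1+t^{\pm1}(c_1+c_3+c_1c_2c_3),\qquad
\partial b_2=1+c_1+c_3+c_3c_2c_1,
\]
and the proof produces
\[
\eps(c_1)=\sm1000,\qquad \eps(c_2)=\sm1100,\qquad \eps(c_3)=\sm0001.
\]
Here $\eps(c_1+c_3)=1$, $\eps(c_3c_2c_1)=0$, and $\eps(c_1c_2c_3)=\sm0100$, so
both differentials are sent to zero when $\eps(t)=\sm1101$.
\end{example}

\begin{remark}[$A_{(2)}$-compatibility]
The version of Theorem~\ref{thm:main} stated as \cite[Theorem~2.7]{cns} also
records the intermediate fact that $S(\Lambda,\Delta_2)$ has a normal ruling.
Our proof does not need this, but it can be recovered. By
\cite{ng-rutherford}, it is equivalent to the existence of a two-dimensional
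representation with $t\mapsto\sm p110$ for some $p\in\F$. Conjugating $\eps$ by
$\sm1011$ gives one with $p=0$.
\end{remark}

\end{document}
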